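\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\algrenewcommand{\algorithmicrequire}{\textbf{Input:}}
\algrenewcommand{\algorithmicensure}{\textbf{Output:}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\clip}{clip}
\title{The Sensitivity of Spencer's Theorem\\
and History-Independent Vector Balancing}
\author{Claude}
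\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study how many signs of a low-discrepancy signing must change when
one vector is replaced, if the signing may depend only on the current
vectors and a fixed random seed. For $n$ vectors in $[-1,1]^n$, we give
a polynomial-time rule that attains Spencer's $O(\sqrt n)$ bound and
changes $O(\sqrt n\log^7n)$ signs in expectation. We prove that
$\Omega(\sqrt n/\log n)$ changes are necessary, even on random inputs.

We also determine the tradeoff between Spencer's bound and the bound
for independent signs. For $m\ge n$ vectors and discrepancy
$\lambda\sqrt m$, the optimal number of changes is
$\sqrt n\,e^{-\lambda^2/4}$, up to polylogarithmic factors and additive
terms, for every $\lambda$ above a universal constant.

Finally, we deduce polynomial lower bounds for strongly
history-independent dynamic vector balancing and for the local
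computation of low-discrepancy signings.
\end{abstract}

\section{Introduction}
Discrepancy theory asks how evenly a collection of vectors can be split
in two. Given a matrix $V\in[-1,1]^{n\times m}$, the goal is to choose
signs $x\in\{-1,1\}^m$ for its columns so that $\norm{Vx}_\infty$ is
small. When $m=n$, independent random signs give discrepancy at most
about $\sqrt{2n\log n}$. \citet{Spe85} proved that $O(\sqrt n)$ is always
attainable, and such a signing can be found in polynomial time
\citep{Ban10,LM15}.

Independent signs have one advantage over these constructions. If a
column is replaced, all the other columns keep their signs. An
algorithm for Spencer's theorem may instead return an unrelated
signing. This raises the question of how much instability is needed to
improve on a random signing.

We measure instability by \emph{sensitivity}. Run a randomized
algorithm with the same seed on two matrices that differ in one column,
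and count the expected number of signs on which the outputs disagree.
Measures of this kind have been studied for many combinatorial problems
\citep{VY21,KY23}. Sensitivity also governs the cost of an update for a
\emph{strongly history-independent} dynamic algorithm, whose solution
is determined by its current input and its initial random bits
\citep{NT01,HHMPR05}.

\citet{GGKKS22} introduced fully dynamic vector balancing, in which
vectors are inserted and deleted and the \emph{recourse} is the number
of signs changed. They nearly match Spencer's bound with amortized
recourse $n$ times a polylogarithm of the number of updates. With $n$
vectors, that guarantee permits every sign to change. One can do better
in this range by recomputing once every $\sqrt n$ updates, but the
signing then depends on the history. To our knowledge, neither a
sublinear upper bound nor a superconstant lower bound was known for the
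sensitivity of Spencer's theorem.

\paragraph{The sensitivity of Spencer's theorem.}
We show that the answer is $\sqrt n$, up to logarithmic factors. There
is a polynomial-time rule that always has discrepancy $O(\sqrt n)$ on
square matrices and has sensitivity $O(\sqrt n\log^7n)$
(Theorem~\ref{thm:upper}). Every rule with discrepancy $O(\sqrt n)$ has
sensitivity $\Omega(\sqrt n/\log n)$ (Theorem~\ref{thm:lower}). The
lower bound allows unlimited computation and any constant success
probability, and it holds on average over random sign matrices.

\paragraph{The tradeoff with discrepancy.}
Both theorems apply to $m\ge n$ columns and discrepancy
$\lambda\sqrt m$. They identify
\[
 \sqrt n\,e^{-\lambda^2/4}
\]
as the optimal sensitivity, up to polylogarithmic terms. This is
roughly the square root of the number of rows that independent signs
would violate in a sign matrix. In particular, improving the constant
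in $\sqrt{2n\log n}$ by any fixed amount already requires polynomial
sensitivity.

\paragraph{History independence and local computation.}
It follows that a strongly history-independent algorithm needs recourse
$\Omega(\sqrt n/\log n)$ to stay within a polylogarithmic factor of
Spencer's bound (Corollary~\ref{cor:dynamic}). An algorithm that computes
the signs of a Spencer signing separately must read
$\Omega(\sqrt n/\log n)$ columns per sign (Corollary~\ref{cor:local}).

Two related questions are not settled here. When $m$ is much larger
than $n$, our lower bound applies to discrepancy $O(\sqrt n)$, but our
algorithm only reaches $O(\sqrt m)$. Also, the lower bound uses the
common seed. It does not cover the weaker notion in which a separate
coupling is chosen for each pair of inputs.

\begin{table}[H]
\centering
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}lll@{}}
\toprule
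Discrepancy & Upper bound (Theorem~\ref{thm:upper})
 & Lower bound (Theorem~\ref{thm:lower})\\
\midrule
$\lambda\sqrt n$, fixed $\lambda\ge\lambda_0$
 & $O(\sqrt n\log^7n)$ & $\Omega(\sqrt n/\log n)$\\
$\sqrt{2\alpha n\log n}$, fixed $0<\alpha<1$
 & $O(n^{(1-\alpha)/2}\log^7n)$ & $\Omega(n^{(1-\alpha)/2}/\log^2n)$\\
\bottomrule
\end{tabular}
\caption{Sensitivity bounds for $n\times n$ matrices. Here $\lambda_0$ is
a universal constant. The upper bounds hold for all matrices with
entries in $[-1,1]$. The lower bounds use independent uniform entries
in $\{-1,1\}$.}
\end{table}

\subsection{Technical overview}

\paragraph{Repairing a random signing.}
Start with independent signs, and write $r=ne^{-\lambda^2/2}$. An
entropy argument gives a large set of signings with nearly the same row
sums. Combining it with Talagrand's inequality, we show that a random
signing lies within Euclidean distance about $\sqrt r$ of a fractional
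point of discrepancy $\lambda\sqrt m$.

We move toward such a point by minimizing the squared distance plus an
exponential penalty on each row. Replacing a column directly shifts
each row sum by at most two, whereas the penalty varies on a scale
close to $\sqrt m$. As a result, the other coordinates of the minimizer
move by about $\sqrt{r/m}$ in Euclidean norm. Rounding with shared
thresholds turns this into about $\sqrt r$ sign changes.

Rounding at once would reintroduce a factor $\sqrt{\log n}$ in the
discrepancy. We therefore alternate repairs with random steps toward
the vertices of the cube. Each step magnifies earlier differences by a
constant factor. Only $O(\log\log m)$ steps are needed, so the total
loss is polylogarithmic.

\paragraph{The lower bound.}
We show that the row sums of a low-sensitivity rule on a random matrix
behave like Gaussians of variance $m$. They need not be centered, since
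each sign can depend on its own column in an arbitrary way. We account
for this by averaging each signed column over its own entries, and call
the sum of these averages the \emph{drift}. Resampling one column moves
the drift very little.

The row sums minus the drift then satisfy an approximate form of
Gaussian integration by parts. We apply it to a test function that
detects a missing tail beyond $\lambda\sqrt m$. The main difficulty is
that the rule sees the new column before deciding which signs to
change. However, there are at most $m^f$ ways to change $f$ signs, and
the new column is nearly orthogonal to the effect of each. After
normalization, every changed sign contributes only a logarithmic error,
while the missing tail contributes about $\sqrt r$.

\subsection{Related work}
The entropy argument is the partial-coloring method of \citet{Bec81}
and \citet{Spe85}. The closest algorithm to ours is that of
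\citet{Rot17}, who projects a Gaussian vector onto the set of balanced
fractional points and controls the distance by concentration of
measure. We use a penalized projection of a sign vector. Scaling each
coordinate by its distance to the nearer endpoint is a standard
rounding step, which we use in the same form as \citet{Dup26}.
Obtaining stability from strong convexity goes back at least to
\citet{BE02}.

\citet{GKPX23} proved barriers for stable algorithms that seek constant
discrepancy on wide Gaussian matrices, using the overlap gap property.
Our lower bound concerns the much larger discrepancies at which
efficient algorithms exist. Its proof uses the method of \citet{Ste72},
with resampling of independent inputs as in \citet{Cha08}.
\citet{BKSS26} study the recourse of history-independent algorithms for
load balancing. The passage from sensitivity to local computation is
due to \citet{VY21}.

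\section{Preliminaries}
Throughout, $m\ge n\ge2$, logarithms are natural, and $L=\log m$. We
write $[m]=\{1,\ldots,m\}$ and $t_+=\max\{t,0\}$, and use $\odot$ for
the coordinatewise product. Distances are Euclidean. The letters $C$
and $c$ stand for positive universal constants whose values may differ
between occurrences. The columns of $V$ are $v_1,\ldots,v_m$.

\subsection{Discrepancy and sensitivity}
A \emph{rule} maps a matrix $V\in[-1,1]^{n\times m}$ and a random seed
$\omega$, drawn independently of $V$, to a signing
$x(V,\omega)\in\{-1,1\}^m$. The discrepancy of this signing is
$\norm{Vx(V,\omega)}_\infty$. The \emph{sensitivity} of the rule is
\[
 \sup_{V,V'}\ \E_\omega
 \bigl|\{k:x_k(V,\omega)\ne x_k(V',\omega)\}\bigr|,
\]
where the supremum is over matrices that differ in one column.

For the lower bound, let $V$ be uniform in $\{-1,1\}^{n\times m}$, and
obtain $V^{(j)}$ by replacing column $j$ with an independent copy. Put
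\[
 F_j=\{k\ne j:x_k(V,\omega)\ne x_k(V^{(j)},\omega)\},
 \qquad R=\frac1m\sum_{j=1}^m\E|F_j|.
\]
We call $R$ the \emph{average sensitivity}. It never exceeds the
sensitivity.

We will use the following form of Spencer's theorem as a fallback. The
case $n<m$ follows from the square case by adding zero rows.

\begin{theorem}[\citealp{Spe85,LRR17}]\label{thm:spencer}
A deterministic polynomial-time algorithm finds, for every
$V\in[-1,1]^{n\times m}$, a signing of discrepancy at most $C\sqrt m$.
\end{theorem}

\subsection{Concentration}
Let $\sigma$ be a uniform sign vector and let $a\ne0$ be fixed. We use
the standard subgaussian bounds
\begin{equation}\label{eq:subgaussian}
 \Prob[|\ip a\sigma|\ge t\norm a_2]\le2e^{-t^2/2},
 \qquad
 \E\exp\!\left(\frac{\ip a\sigma^2}{4\norm a_2^2}\right)\le\sqrt2,
\end{equation}
the inequalities of Hoeffding and Bernstein, and the convex distance
inequality in the following form \citep[Theorem~4.1.1]{Tal95}.

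\begin{lemma}[Talagrand's inequality]\label{lem:talagrand}
Let $\sigma$ be uniform in $\{-1,1\}^m$. For every nonempty
$\mathcal A\subseteq\{-1,1\}^m$ and $t\ge0$,
\[
 \Prob[\sigma\in\mathcal A]\cdot
 \Prob[\dist(\sigma,\conv\mathcal A)\ge t]\le e^{-t^2/16}.
\]
\end{lemma}

\section{Signings with low sensitivity}\label{sec:upper}

This section proves the upper bound.

\begin{theorem}[Low-sensitivity signing]\label{thm:upper}
There is a universal constant $\lambda_0$ such that, for every
$\lambda\ge\lambda_0$, some polynomial-time rule has discrepancy at
most $\lambda\sqrt m$ for every matrix and every seed, and has
sensitivity at most
\[
 C\bigl(1+\sqrt n\,e^{-\lambda^2/4}\bigr)\log^7m.
\]
\end{theorem}

The construction has three parts. We first bound the distance from a
random signing to a balanced fractional point. We then give a repair
map that approaches such a point in a stable way. Finally, we iterate
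the repair until independent rounding is accurate enough.

\subsection{The distance to a balanced point}

\begin{lemma}[Distance from a random signing]\label{lem:distance}
Let the rows of $A\in\R^{n\times m}$ have Euclidean norm at most
$\rho>0$, and let $\mu\ge2$. Set
\[
 H=3n\mu^2e^{-\mu^2/2},\qquad
 \mathcal K=\{\xi\in[-1,1]^m:\norm{A\xi}_\infty\le\mu\rho\}.
\]
A uniform $\sigma\in\{-1,1\}^m$ satisfies
$\dist(\sigma,\mathcal K)^2\le C(H+L)$ with probability at least
$1-m^{-3}$.
\end{lemma}

\begin{proof}
Let $I_i(\sigma)$ be the integer $k$ for which
$(A\sigma)_i\in[(2k-1)\mu\rho,(2k+1)\mu\rho)$, and put
$q=e^{-\mu^2/2}<1/2$. By \eqref{eq:subgaussian},
$\Prob[|I_i|\ge k]\le2q^k$ for $k\ge1$, so $\E|I_i|\le4q$. The entropy
of $I_i$ is at most its cross-entropy with the distribution
$k\mapsto q^{|k|}(1-q)/(1+q)$ on the integers. This is
\[
 \log\frac{1+q}{1-q}+\frac{\mu^2}2\,\E|I_i|
 \le4q+2\mu^2q\le3\mu^2q.
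\]
Hence $(I_1,\ldots,I_n)$ has entropy at most $H$, and takes some value
with probability at least $e^{-H}$. Let $\mathcal A$ be the set of
signings with that value.

Apply Lemma~\ref{lem:talagrand} to $-\mathcal A$ with
$t^2=16(2H+\log2)$. The signings at distance at least $t$ from
$-\conv\mathcal A$ have probability at most $e^{-H}/2$. Removing them
from $\mathcal A$ leaves a set $\mathcal A'$ of probability at least
$e^{-H}/2$.

For $\sigma\in\mathcal A'$, choose $a\in\conv\mathcal A$ with
$\norm{\sigma+a}_2<t$. In each row, $(A\sigma)_i$ and $(Aa)_i$ lie in
the same interval of length $2\mu\rho$. Therefore
$(\sigma-a)/2\in\mathcal K$, and this point is within $t/2$ of
$\sigma$. Since $\mathcal K$ is convex, all of $\conv\mathcal A'$ is
within $t/2$ of $\mathcal K$.

A second application of Lemma~\ref{lem:talagrand} shows that
$\dist(\sigma,\conv\mathcal A')^2\le16(H+\log2+3L)$ with probability at
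least $1-m^{-3}$. The triangle inequality completes the proof.
\end{proof}

\subsection{A stable repair map}
For a threshold $D\ge0$ and a width $\kappa\ge1$, define the penalty
\[
 \Psi(t)=\frac1n\left(e^{(t-D)/\kappa}+e^{(-t-D)/\kappa}\right).
\]
Given $z\in[-1,1]^m$, let $\textsc{Repair}(V,z,D,\kappa)$ be the unique
minimizer of
\begin{equation}\label{eq:objective}
 \frac12\norm{y-z}_2^2+\sum_{i=1}^n\Psi\bigl((Vy)_i\bigr)
 \qquad\text{over }y\in[-1,1]^m,
\end{equation}
and let $\val(V,z)$ be the minimum value. When comparing two matrices
that differ in column $j$, we write $\norm{\cdot}_*$ for the Euclidean
norm on the coordinates other than $j$.

\begin{lemma}[Accuracy and stability of repair]\label{lem:repair}
Let $m\ge4$ and $y=\textnormal{\textsc{Repair}}(V,z,D,\kappa)$.

\emph{(i)} We have $\val(V,z)\le m$ and $\norm{Vy}_\infty\le D+2\kappa L$.

\emph{(ii)} We have $\norm{y-z}_2^2\le2\val(V,z)$. Every
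$y^*\in[-1,1]^m$ with $\norm{Vy^*}_\infty\le D$ satisfies
$\val(V,z)\le\frac12\norm{y^*-z}_2^2+2$.

\emph{(iii)} Let $V'$ differ from $V$ only in column $j$, let
$z'\in[-1,1]^m$, and let
$y'=\textnormal{\textsc{Repair}}(V',z',D,\kappa)$. Then
\[
 \norm{y-y'}_*\le\norm{z-z'}_*+\frac e\kappa\sqrt{\val(V,z)}.
\]
\end{lemma}

\begin{proof}
The total penalty is nonnegative, and is at most two at any point of
discrepancy at most $D$. This gives (ii). Taking $y^*=0$ gives
$\val(V,z)\le m/2+2\le m$. Each row penalty is then at most $m$, so
$|(Vy)_i|\le D+\kappa\log(nm)$, which proves (i).

For (iii), put $t=Vy$, $t'=V'y'$, $g_i=\Psi'(t_i)$, and
$g_i'=\Psi'(t_i')$. The domain is a product of intervals, so the
first-order conditions hold coordinate by coordinate. For $k\ne j$,
\[
 (y_k-z_k+\ip{v_k}g)(y_k'-y_k)\ge0,\qquad
 (y_k'-z_k'+\ip{v_k}{g'})(y_k-y_k')\ge0.
\]
Adding these over $k\ne j$ yields
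\begin{equation}\label{eq:monotone}
 \norm{y-y'}_*^2\le\norm{z-z'}_*\norm{y-y'}_*
 -\Bigl\langle g-g',\sum_{k\ne j}(y_k-y_k')v_k\Bigr\rangle.
\end{equation}
The last sum differs from $t-t'$ by at most two in each coordinate.
Since $\Psi'$ is increasing, row $i$ contributes at most
\[
 |g_i-g_i'|\,(2-|t_i-t_i'|)
\]
to the right side. This is nonpositive when $|t_i-t_i'|\ge2$.
Otherwise, the relations $\Psi''=\Psi/\kappa^2$ and
$\Psi(t_i+a)\le e^{|a|/\kappa}\Psi(t_i)$ give
$|g_i-g_i'|\le e^2|t_i-t_i'|\Psi(t_i)/\kappa^2$. As $a(2-a)\le1$, the
contribution is at most $e^2\Psi(t_i)/\kappa^2$.

Thus the last term of \eqref{eq:monotone}, with its sign, is at most
$e^2\val(V,z)/\kappa^2$. Solving the quadratic inequality proves (iii).
\end{proof}

\subsection{The signing algorithm}
We fix $\lambda_0$ large enough for the estimates below, and at least
the constant of Theorem~\ref{thm:spencer}. We may then assume that $m$
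is sufficiently large, since for bounded $m$ that theorem already gives
bounded sensitivity. We may also assume $\lambda\le\sqrt{2L}$. For
larger $\lambda$, the rule for $\sqrt{2L}$ has the required guarantees.

Put $\mu=\lambda-1/\lambda$ and
\[
 J=\lceil14\log L\rceil,\qquad
 \kappa=\frac{\sqrt m}{6\lambda JL},\qquad
 \gamma_0=1,\qquad
 \gamma_t=e^{-\mu^2/10}(4/5)^t\quad(t\ge1).
\]
For large $m$, these choices satisfy
\begin{equation}\label{eq:gamma}
 \kappa\ge1,\qquad m^{-1/5}L^{-4}\le\gamma_J\le L^{-3}.
\end{equation}
The error allowed in round $t$ and the corresponding threshold are
\[
 \Delta_t=\mu_t\sqrt{\gamma_tm},\qquad
 D_t=\sum_{s=0}^t\Delta_s+2t\kappa L,\qquad
 \text{where }\mu_t=\sqrt{\mu^2+4t}.
\]

\begin{algorithm}[H]
\caption{\textsc{StableSign}: a signing with low sensitivity}
\label{alg:sign}
\small
\begin{algorithmic}[1]
\Require $V\in[-1,1]^{n\times m}$; a seed consisting of independent
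 uniform $\sigma^0,\ldots,\sigma^{J-1}\in\{-1,1\}^m$ and
 $U\in[-1,1]^m$.
\Ensure A signing of discrepancy at most $\lambda\sqrt m$.
\State $y^0\gets0$.
\For{$t=0,\ldots,J-1$}
 \State $d_k^t\gets1-|y_k^t|$ for every $k$.
 \State $z^t\gets y^t+d^t\odot\sigma^t$.
 \State $y^{t+1}\gets\textsc{Repair}(V,z^t,D_t,\kappa)$.
\EndFor
\State Set $x_k=1$ if $U_k\le y_k^J$, and $x_k=-1$ otherwise.
\If{$\norm{Vx}_\infty>\lambda\sqrt m$}
 \State Replace $x$ by the signing of Theorem~\ref{thm:spencer}.
\EndIf
\State \Return $x$.
\end{algorithmic}
\end{algorithm}

We measure progress toward an integral vector by
$\Phi(y)=\sum_k\sqrt{1-|y_k|}$.

\begin{lemma}[Progress]\label{lem:progress}
For every $V$, with probability at least $1-2Jm^{-3}$, all rounds
$0\le t<J$ satisfy
\[
 \val(V,z^t)\le CL\bigl(1+ne^{-\lambda^2/2}\bigr),
 \qquad \Phi(y^{t+1})\le\gamma_{t+1}m.
\]
\end{lemma}

\begin{proof}
Initially $\Phi(y^0)=\gamma_0m$. Condition on the rounds before $t$,
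and suppose $\Phi(y^t)\le\gamma_tm$. We show that round $t$ fails with
probability at most $2m^{-3}$.

\emph{The cost of repair.}
The rows of $V\operatorname{diag}(d^t)$ have squared norm at most
$\sum_k(d_k^t)^2\le\gamma_tm$. Put $H_t=3n\mu_t^2e^{-\mu_t^2/2}$. By
Lemma~\ref{lem:distance}, except with probability $m^{-3}$ there is
$\xi\in[-1,1]^m$ with
\[
 \norm{V(d^t\odot\xi)}_\infty\le\Delta_t,\qquad
 \norm{\xi-\sigma^t}_2^2\le C(H_t+L).
\]
We always have $\norm{Vy^t}_\infty\le D_t-\Delta_t$, by
Lemma~\ref{lem:repair}(i) if $t\ge1$. Thus $y^*=y^t+d^t\odot\xi$ is
admissible in part (ii) of that lemma, and
\begin{equation}\label{eq:value}
 \val(V,z^t)\le C(H_t+L).
\end{equation}
Since $\lambda^2-2\le\mu^2\le2L$, we have
$H_t\le H_0\le CLne^{-\lambda^2/2}$. This proves the first bound.

\emph{The decrease of the potential.}
For $t=0$, the vector $z^0$ is integral and $\Phi(z^0)=0$. For $t\ge1$,
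one value of $\sigma_k^t$ sends coordinate $k$ to an endpoint, and the
other leaves it within $2d_k^t$ of an endpoint. Hence
\[
 \E\Phi(z^t)\le\Phi(y^t)/\sqrt2\le0.9\,\gamma_{t+1}m.
\]
In either case, Hoeffding's inequality gives
$\Phi(z^t)\le0.9\,\gamma_{t+1}m+2\sqrt{mL}$ except with probability
$m^{-3}$. By H\"older's inequality and \eqref{eq:value}, the repair
increases the potential by at most
\[
 \sum_k|y_k^{t+1}-z_k^t|^{1/2}
 \le m^{3/4}\norm{y^{t+1}-z^t}_2^{1/2}
 \le Cm(H_t/m)^{1/4}+Cm^{3/4}L^{1/4}.
\]
For large $\lambda_0$,
\[
 C(H_t/m)^{1/4}\le C(3\mu_t^2)^{1/4}e^{-\mu_t^2/8}
 \le\frac{e^{-\mu_t^2/10}}{25}\le\frac{\gamma_{t+1}}{20}.
\]
For large $m$, \eqref{eq:gamma} gives
$2\sqrt{mL}+Cm^{3/4}L^{1/4}\le\gamma_{t+1}m/20$. Adding these
estimates proves the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The final test in Algorithm~\ref{alg:sign} enforces the discrepancy
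bound. We first show that the fallback is rarely used.

\emph{Probability of the fallback.}
For large $\lambda_0$,
$\sum_{t\ge1}\Delta_t\le C\mu e^{-\mu^2/20}\sqrt m\le\sqrt m/(3\lambda)$.
Lemma~\ref{lem:repair}(i) therefore gives
\[
 \norm{Vy^J}_\infty\le\sum_{t<J}\Delta_t+2J\kappa L
 \le\lambda\sqrt m-a,\qquad a=\frac{\sqrt m}{3\lambda}.
\]
Given $y^J$, the rounded signs are independent with mean $y^J$. On the
event of Lemma~\ref{lem:progress}, their variances sum to at most
$2\Phi(y^J)\le2m/L^3$. Since $a^2\ge m/(18L)$, Bernstein's inequality
bounds the probability that a given row moves by more than $a$ by
\[
 2\exp\!\left(-\frac{a^2}{4m/L^3+4a/3}\right)\le m^{-3}.
\]
The fallback has probability at most $(2J+n)m^{-3}\le1/m$.

\emph{Sensitivity.}
Run the algorithm with one seed on matrices $V,V'$ that differ in
column $j$, and use primes for the second run. Let
$a_t=(\E\norm{y^t-y'^t}_*^2)^{1/2}$. Averaging over the fresh signs
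$\sigma^t$ gives
\[
 \E\norm{z^t-z'^t}_*^2
 =\E\norm{y^t-y'^t}_*^2+\E\norm{d^t-d'^t}_*^2\le2a_t^2.
\]
Lemma~\ref{lem:progress} and the bound $\val\le m$ show that
$\E\val(V,z^t)\le CL(1+ne^{-\lambda^2/2})$. By
Lemma~\ref{lem:repair}(iii) and Minkowski's inequality,
\[
 a_0=0,\qquad
 a_{t+1}\le\sqrt2\,a_t
 +\frac{C\sqrt L}\kappa\bigl(1+\sqrt n\,e^{-\lambda^2/4}\bigr).
\]
The shared threshold $U_k$ separates $y_k^J$ from $y_k'^J$ with
probability $|y_k^J-y_k'^J|/2$. The expected number of rounded signs
other than $j$ that differ is thus at most
\[
 \sqrt m\,a_J\le C\,2^{J/2}\lambda JL^{3/2}
 \bigl(1+\sqrt n\,e^{-\lambda^2/4}\bigr)
 \le CL^7\bigl(1+\sqrt n\,e^{-\lambda^2/4}\bigr).
\]
Here we used $\lambda\le\sqrt{2L}$ and $2^{J/2}\le\sqrt2\,L^{4.9}$.
Column $j$ adds at most one change, and the two fallbacks add at most
two in expectation. The running time is discussed in
Appendix~\ref{sec:time}.
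\end{proof}

\section{Lower bound}\label{sec:lower}

The next theorem shows that Theorem~\ref{thm:upper} is tight up to
polylogarithmic terms.

\begin{theorem}[Sensitivity lower bound]\label{thm:lower}
Let $\lambda\ge1$. Suppose a rule has discrepancy at most
$\lambda\sqrt m$ with probability $p$, over its seed and a uniform
$V\in\{-1,1\}^{n\times m}$. Then its average sensitivity satisfies
\[
 R+1\ge\frac{c\,p\,\sqrt n\,e^{-\lambda^2/4}}{\lambda^2\log m}.
\]
\end{theorem}

The inequality is linear in $R$ and $p$, so it suffices to prove it for
each fixed seed. From now on, $x=x(V)$ is deterministic and $V$ is a
uniform sign matrix. We may assume $\lambda^2\le2\log n\le2L$, since
the claim is otherwise trivial.

Write $\E_j$ for the average over column $j$ with everything else
fixed, and define
\[
 w_j=x_jv_j,\qquad S=\sum_jw_j=Vx,\qquad
 b_j=\E_jw_j,\qquad B=\sum_jb_j.
\]
The vector $B$ is the drift. It is a function of $V$, and its summand
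$b_j$ does not depend on column $j$.

\subsection{The effect of resampling a column}

\begin{lemma}[The drift moves slowly]\label{lem:drift}
For every $j$,
\[
 \E\norm{B(V)-B(V^{(j)})}_2\le4\sqrt L\,\E|F_j|+4.
\]
\end{lemma}

\begin{proof}
Fix $k\ne j$, both copies of column $j$, and all other columns except
$v_k$. Let $q_k$ be the conditional probability that $k\in F_j$. Then
\[
 b_k(V)-b_k(V^{(j)})=\E_k\bigl[(x_k(V)-x_k(V^{(j)}))v_k\bigr].
\]
For any unit vector $a$, the quantity $|\ip a{v_k}|$ is at most
$\sqrt n$, and exceeds $2\sqrt L$ with probability at most $2m^{-2}$.
Consequently,
\[
 \ip a{b_k(V)-b_k(V^{(j)})}
 \le2\bigl(2\sqrt L\,q_k+2\sqrt n\,m^{-2}\bigr)
 \le4\sqrt L\,q_k+4/m.
\]
This bounds the norm of the difference. Sum over $k\ne j$ and take
expectations. The summand $b_j$ is unchanged.
\end{proof}

Changed signs affect $S$ through a signed sum of columns. We split this
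sum into a part that is small in every row and a part of small
Euclidean norm. Let $\clip_f$ truncate each coordinate of a vector to
$[-2\sqrt{fL},2\sqrt{fL}]$.

\begin{lemma}[Sums of few columns]\label{lem:clip}
With probability at least $1-Cm^{-3}$, for every $f$ and every
$\xi\in\{-1,0,1\}^m$ with $f$ nonzero coordinates,
\[
 \norm{V\xi-\clip_f(V\xi)}_2\le6f\sqrt L.
\]
\end{lemma}

\begin{proof}
Fix $\xi$ with $f\ge1$, let $Y$ be a coordinate of $V\xi$, and put
$t=2\sqrt{fL}$. When $|Y|\ge t$, we have $(|Y|-t)^2\le Y^2-t^2$. Hence
\eqref{eq:subgaussian} gives
\[
 \E\exp\!\left(\frac{(|Y|-t)_+^2}{4f}\right)
 \le1+\sqrt2\,e^{-t^2/(4f)}=1+\frac{\sqrt2}m.
\]
The $n\le m$ coordinates are independent. By Markov's inequality, the
squared norm in the statement exceeds $32f^2L$ with probability at most
$e^{\sqrt2}m^{-8f}$. There are at most $(2m)^f\le m^{2f}$ choices of
$\xi$, so a union bound over $\xi$ and $f$ proves the claim.
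\end{proof}

\subsection{A test function for the missing tail}
A standard Gaussian $u$ satisfies $\E[G'(u)-uG(u)]=0$ for bounded
Lipschitz $G$. We choose $G$ so that $G'(u)-uG(u)$ is positive until
just beyond $u=\lambda$. Begin with
\[
 M(t)=\int_0^\infty e^{ty-y^2/2}\,dy.
\]
This function and its first two derivatives are positive. Moreover,
$M(t)\le\sqrt{2\pi}\,e^{t^2/2}$, $M'=tM+1$, and $M''=M+tM'$. It follows
that
\begin{equation}\label{eq:mills}
 M'(t)\le(1+t_+)M(t),\qquad M''(t)\le(1+t_+)^2M(t).
\end{equation}
Indeed, for $t\ge0$ we use $M(t)\ge M(0)>1$. For $t<0$ we have
$M''\le M$, and Cauchy--Schwarz gives $(M')^2\le MM''$.

Put $\delta=1/\lambda$. Let $\tau$ be the continuously differentiable
function with $\tau(u)=u$ for $u\le\lambda+2\delta$, whose derivative
falls linearly to zero on $[\lambda+2\delta,\lambda+3\delta]$ and
vanishes afterward. Define
\[
 G(u)=M(\tau(u)+\delta),\qquad M_*=M(\lambda+4\delta).
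\]
Then $0<G\le M_*\le Ce^{\lambda^2/2}$, and
\begin{equation}\label{eq:stein}
 G'(u)-uG(u)=1+\delta G(u)\qquad\text{for }u\le\lambda+2\delta.
\end{equation}
A discrepancy bound limits $S_i-B_i$ from above only if $B_i$ is not
too negative. We therefore insert a cutoff. For real $s$ and $b$, set
\[
 \eta(b)=\min\bigl\{1,(1+\lambda b/\sqrt m)_+\bigr\},\qquad
 h(s,b)=\frac{\eta(b)^2}{M_*}\,G\!\left(\frac{s-b}{\sqrt m}\right).
\]
Let $\theta=7\lambda/\sqrt m$, and write $\partial h$ for the
derivative in $s$. By \eqref{eq:mills} and $|\tau''|\le\lambda$, we have
$|G'|\le6\lambda G$ and, almost everywhere, $|G''|\le42\lambda^2G$.
Therefore
\begin{equation}\label{eq:h}
 0\le h\le1,\qquad|\partial h|\le\theta h,\qquad
 |\partial^2h|\le\theta^2h,
\end{equation}
and $\sqrt h$ is $\theta$-Lipschitz in each variable.

We normalize across rows, so that inputs with many large row sums
cannot dominate the error. Put $r=n/(2M_*)$. For $s,b\in\R^n$, define
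\[
 Z=\Bigl(r+\sum_ih(s_i,b_i)\Bigr)^{1/2},\qquad
 T_i(s,b)=\frac{h(s_i,b_i)}Z,\qquad
 Q(s,b)=\frac1Z\sum_i\partial h(s_i,b_i).
\]

\begin{lemma}[Regularity of the test]\label{lem:regular}
For all $s,b,\tilde s,\tilde b\in\R^n$ and $w\in\{-1,1\}^n$, we have
$\norm{T(s,b)}_2\le1$, $\norm{T(s,b)}_1\le\sqrt n$,
$|Q(s,b)|\le\theta\sqrt n$, and
\begin{align}
 \norm{T(s,b)-T(\tilde s,\tilde b)}_1
  &\le3\theta\bigl(\norm{s-\tilde s}_2+\norm{b-\tilde b}_2\bigr),
  \label{eq:l1}\\
 \norm{T(s,b)-T(\tilde s,b)}_2&\le2\theta\norm{s-\tilde s}_\infty,
  \label{eq:l2}\\
 |Q(s,b)-Q(\tilde s,b)|&\le2\theta^2\sqrt n\,\norm{s-\tilde s}_\infty,
  \label{eq:q}\\
 \bigl|\ip w{T(s+w,b)-T(s,b)}-Q(s,b)\bigr|
  &\le\theta\,|\ip w{T(s,b)}|+3\theta^2\sqrt n.
  \label{eq:taylor}
\end{align}
\end{lemma}

\begin{proof}
Write $h_i=h(s_i,b_i)$. The first three bounds follow from
$\sum_ih_i^2\le\sum_ih_i\le Z^2$ and \eqref{eq:h}.

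Put $y_i=\sqrt{h_i}$, so that $T_i=y_i^2/(r+\norm y_2^2)^{1/2}$. The
derivative of this function of $y$ in a direction $a$ has $\ell_1$ norm
at most
\[
 2\norm y_2\norm a_2/Z+\norm y_2^3\norm a_2/Z^3\le3\norm a_2.
\]
Together with the Lipschitz bound on $\sqrt h$, this gives
\eqref{eq:l1}.

Now fix $b$, and let a dot denote the derivative as $s$ moves in a
direction $a$. By \eqref{eq:h}, $|\dot Z/Z|\le\theta\norm a_\infty/2$.
Also,
\begin{equation}\label{eq:derivative}
 \dot T_i=\frac{a_i\,\partial h_i}Z-T_i\frac{\dot Z}Z,\qquad
 \dot Q=\frac1Z\sum_ia_i\,\partial^2h_i-Q\frac{\dot Z}Z.
\end{equation}
Thus $|\dot T_i|\le2\theta\norm a_\infty T_i$ and
$|\dot Q|\le2\theta^2\sqrt n\norm a_\infty$. Integration proves
\eqref{eq:l2} and \eqref{eq:q}.

Finally, take $a=w$. Since $w_i^2=1$, \eqref{eq:derivative} gives
$\ip w{\dot T}=Q-\ip wT\dot Z/Z$. On the segment from $s$ to $s+w$, the
value of $Q$ moves by at most $2\theta^2\sqrt n$, and that of $\ip wT$
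by at most $2\theta\sqrt n$. Integration proves \eqref{eq:taylor}.
\end{proof}

\begin{lemma}[The contribution of the missing tail]\label{lem:positive}
If $\norm s_\infty\le(\lambda+\delta)\sqrt m$, then
\[
 mQ(s,b)-\ip{s-b}{T(s,b)}\ge0.
\]
If in addition at least $n/2$ coordinates of $b$ are nonnegative, the
left side is at least $\delta\sqrt{mr}$.
\end{lemma}

\begin{proof}
Whenever $\eta(b_i)>0$, we have
$(s_i-b_i)/\sqrt m\le\lambda+2\delta$. The other rows contribute zero.
By \eqref{eq:stein}, the expression in the statement equals
\[
 \frac{\sqrt m}Z\left(\frac1{M_*}\sum_i\eta(b_i)^2
 +\delta\sum_ih(s_i,b_i)\right),
\]
which is nonnegative. Under the additional assumption, the first term
in parentheses is at least $r$. Since $\delta\le1$, the expression is
then at least $\delta\sqrt m\,Z\ge\delta\sqrt{mr}$.
\end{proof}

\subsection{Approximate integration by parts}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
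To discard inputs on which the rule fails, use the weight
\[
 \rho=\min\left\{1,
 \left(1+\lambda^2-\frac{\lambda\norm S_\infty}{\sqrt m}\right)_+\right\}.
\]
It equals one when $\norm S_\infty\le\lambda\sqrt m$ and zero when
$\norm S_\infty\ge(\lambda+\delta)\sqrt m$. We abbreviate $T=T(S,B)$ and
$Q=Q(S,B)$. Our aim is to show that
\begin{equation}\label{eq:parts}
 \bigl|\E\bigl[\rho\,(mQ-\ip{S-B}T)\bigr]\bigr|\le C\theta Lm(R+1).
\end{equation}
We will repeatedly use $\theta\sqrt n\le7\lambda\le C\sqrt L$.

\emph{Step 1: a resampling identity.}
Fix $j$, and use primes for quantities computed from $V^{(j)}$. Given
$V^{(j)}$, the column $v_j$ is uniform, and $w_j$ has mean
$b_j(V)=b_j(V^{(j)})$. Since $V$ and $V^{(j)}$ have the same law,
$\E\ip{w_j}{\rho'T'}=\E\ip{b_j}{\rho T}$. It follows that
\begin{equation}\label{eq:resample}
 \E\bigl[\rho\,(\ip{w_j-b_j}T-Q)\bigr]=\E Y_j,
 \qquad Y_j=\ip{w_j}{\rho T-\rho'T'}-\rho'Q'.
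\end{equation}

\emph{Step 2: control every possible set of changed signs.}
For each fixed $F\subseteq[m]\setminus\{j\}$, define
\[
 u_F=-\sum_{k\in F}x_k'v_k,\qquad
 P_F=S'-w_j'+2\clip_{|F|}(u_F).
\]
These vectors depend only on $V^{(j)}$ and $F$. The same is true of the
three vectors
\[
 T',\qquad T(P_F,B'),\qquad T(P_F,B')-T'.
\]
There are at most $m^f$ sets of size $f$. Conditional on $V^{(j)}$,
\eqref{eq:subgaussian} and a union bound show that, except with
probability $Cm^{-3}$, for every $F$ and each of these three vectors
$a$,
\begin{equation}\label{eq:fresh}
 |\ip{v_j}a|\le\sqrt{2(|F|+5)L}\,\norm a_2.
\end{equation}
This also holds with $w_j=\pm v_j$ in place of $v_j$. Let $\mathcal E$
be the event that both \eqref{eq:fresh} and the conclusion of
Lemma~\ref{lem:clip} hold.

\emph{Step 3: bound the error.}
Work on $\mathcal E$. Take $F=F_j$, and write $f=|F_j|$ and $P=P_F$.
By construction,
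\[
 S=P+w_j+2\bigl(u_F-\clip_f(u_F)\bigr),\qquad
 \norm{P-S'}_\infty\le C\sqrt{(f+1)L}.
\]
We pass from $(S',B')$ to $(S,B)$ through $(P,B')$ and $(P+w_j,B')$.
For the first move, \eqref{eq:l2} and \eqref{eq:fresh} give
\[
 |\ip{w_j}{T(P,B')-T'}|\le C\theta(f+1)L.
\]
For the second, \eqref{eq:taylor}, \eqref{eq:q}, and \eqref{eq:fresh}
give
\begin{align*}
 |\ip{w_j}{T(P+w_j,B')-T(P,B')}-Q'|
 &\le C(\theta+\theta^2\sqrt n)\sqrt{(f+1)L}\\
 &\le C\theta(f+1)L.
\end{align*}
For the third, \eqref{eq:l1} and Lemma~\ref{lem:clip} give
\[
 |\ip{w_j}{T-T(P+w_j,B')}|
 \le3\theta\bigl(12f\sqrt L+\norm{B-B'}_2\bigr).
\]
To include the weight, write
\[
 Y_j=\rho\bigl(\ip{w_j}{T-T'}-Q'\bigr)
 +(\rho-\rho')\bigl(Q'+\ip{w_j}{T'}\bigr).
\]
Since $\norm{S-S'}_\infty\le2f+2$, we have
$|\rho-\rho'|\le\theta(f+1)$. Both $|Q'|$ and $|\ip{w_j}{T'}|$ are at
most $C\sqrt L$. Hence, on $\mathcal E$,
\[
 |Y_j|\le C\theta(f+1)L+3\theta\norm{B-B'}_2.
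\]
Outside $\mathcal E$, we still have $|Y_j|\le(2+\theta)\sqrt n$. That
event has probability at most $Cm^{-3}$, so it contributes at most
$C\theta$ to the expectation. Lemma~\ref{lem:drift} now yields
\[
 \E|Y_j|\le C\theta L\,(\E|F_j|+1).
\]
Summing \eqref{eq:resample} over $j$ proves \eqref{eq:parts}.

\emph{Step 4: compare with the missing tail.}
Replacing the rule $x$ by $-x$ negates $S$ and $B$ and preserves $p$
and $R$. We may therefore assume that, with probability at least $p/2$,
the rule succeeds and at least $n/2$ coordinates of $B$ are
nonnegative. By Lemma~\ref{lem:positive}, the random variable in
\eqref{eq:parts} is always nonnegative, and is at least
$\delta\sqrt{mr}$ on this event. Thus
\[
 \frac{p\sqrt{mr}}{2\lambda}\le C\lambda L\sqrt m\,(R+1).
\]
The theorem follows from $r=n/(2M_*)\ge c\,ne^{-\lambda^2/2}$.
\end{proof}

\section{History independence and local computation}
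In dynamic vector balancing, vectors from $[-1,1]^n$ occupy labeled
slots. An update fills an empty slot or empties an occupied one. Its
recourse is the number of other vectors whose signs change. We call an
algorithm strongly history-independent if its signs are a function of
the current contents of the slots and a seed drawn at the start. The
updates are chosen independently of this seed.

\begin{corollary}[History-independent vector balancing]\label{cor:dynamic}
\emph{(i)} With $n$ slots, a strongly history-independent algorithm
maintains discrepancy $O(\sqrt n)$ with expected recourse
$O(\sqrt n\log^7n)$ on every update.

\emph{(ii)} Let $D\ge\sqrt n$, and suppose there are at least
$\lceil D^2\rceil$ slots. A strongly history-independent algorithm that
has discrepancy at most $D$ with probability at least $1/2$ on every
configuration has expected amortized recourse at least
$c\sqrt n/\log D-1$ on some arbitrarily long update sequences.
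\end{corollary}

\begin{proof}
For (i), represent empty slots by zero columns and apply
Theorem~\ref{thm:upper} with $m=n$ and $\lambda=\lambda_0$.

For (ii), fill $m=\lceil D^2\rceil$ slots with independent uniform sign
vectors. In each subsequent round, choose one of these slots uniformly,
empty it, and insert a fresh uniform vector. The matrix at the start of
a round is uniform and independent of the seed. Any other sign that
differs at the end of the round has changed during one of its two
updates. Each round therefore has expected recourse at least $R$. After
$m$ or more rounds, the expected amortized recourse is at least $R/3$.
Apply Theorem~\ref{thm:lower} with $\lambda=1$, and fix a sequence that
attains at least this average.
\end{proof}

A rule is \emph{$q$-local} if, given the seed and an index $k$, the sign
$x_k$ can be determined by adaptively reading at most $q$ columns.

\begin{corollary}[Local computation]\label{cor:local}
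Fix $\lambda\ge1$. If a $q$-local rule has discrepancy at most
$\lambda\sqrt n$ with probability at least $1/2$ on every $n\times n$
sign matrix, then $q=\Omega(\sqrt n/\log n)$.
\end{corollary}

\begin{proof}
Fix the matrix and the seed. Replacing column $j$ can change $x_k$ only
if the computation of $x_k$ reads that column. Thus each $k$ belongs to
at most $q$ of the sets $F_j$, and $R\le q$. Apply
Theorem~\ref{thm:lower}.
\end{proof}

\appendix

\section{Running time}\label{sec:time}
We treat arithmetic, elementary functions, and uniform draws as
unit-cost operations. Apart from the fallback, the only nontrivial step
of Algorithm~\ref{alg:sign} is the convex program \eqref{eq:objective},
which is solved $J$ times.

By Lemma~\ref{lem:repair}(i), its minimizer lies in the polytope
\[
 \{y\in[-1,1]^m:\norm{Vy}_\infty\le D+2\kappa L\}.
\]
This polytope contains the ball of radius $1/m$ about the origin. On
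it, the objective and its gradient are bounded by a polynomial in $m$.
The ellipsoid method therefore finds, deterministically and in
polynomial time, a point of the polytope whose value is within
$m^{-20}$ of the minimum. By strong convexity, that point is within
$2m^{-10}$ of the minimizer.

If we use this point in place of the minimizer, part (i) of
Lemma~\ref{lem:repair} is unchanged, and the bounds in parts (ii) and
(iii) gain additive errors of at most $4m^{-10}$. These are absorbed by
the constants in Lemma~\ref{lem:progress} and in the recurrence for
$a_t$. The solver is deterministic, so the output is still a function
of the matrix and the seed.

\begin{thebibliography}{99}
\small

\bibitem[Bansal(2010)]{Ban10}
N.~Bansal. Constructive algorithms for discrepancy minimization.
In \emph{FOCS}, 2010.

\bibitem[Beck(1981)]{Bec81}
J.~Beck. Roth's estimate of the discrepancy of integer sequences is
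nearly sharp. \emph{Combinatorica}, 1(4):319--325, 1981.

\bibitem[Bender et~al.(2026)]{BKSS26}
M.~A. Bender, W.~Kuszmaul, E.~Shi, and R.~Silver. History-independent
load balancing. arXiv:2602.11953, 2026.

\bibitem[Bousquet and Elisseeff(2002)]{BE02}
O.~Bousquet and A.~Elisseeff. Stability and generalization.
\emph{Journal of Machine Learning Research}, 2:499--526, 2002.

\bibitem[Chatterjee(2008)]{Cha08}
S.~Chatterjee. A new method of normal approximation.
\emph{Annals of Probability}, 36(4):1584--1610, 2008.

\bibitem[Dupr\'e la Tour(2026)]{Dup26}
M.~Dupr\'e la Tour. Differentially private multicolor discrepancy and
fair division of indivisible goods. arXiv:2609.15372, 2026.

\bibitem[Gamarnik et~al.(2023)]{GKPX23}
D.~Gamarnik, E.~C. K{\i}z{\i}lda\u{g}, W.~Perkins, and C.~Xu. Geometric
barriers for stable and online algorithms for discrepancy minimization.
In \emph{COLT}, 2023. arXiv:2302.06485.

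\bibitem[Gupta et~al.(2022)]{GGKKS22}
A.~Gupta, V.~Gurunathan, R.~Krishnaswamy, A.~Kumar, and S.~Singla.
Online discrepancy with recourse for vectors and graphs.
In \emph{SODA}, 2022. arXiv:2111.06308.

\bibitem[Hartline et~al.(2005)]{HHMPR05}
J.~D. Hartline, E.~S. Hong, A.~E. Mohr, W.~R. Pentney, and E.~C. Rocke.
Characterizing history independent data structures.
\emph{Algorithmica}, 42(1):57--74, 2005.

\bibitem[Kumabe and Yoshida(2023)]{KY23}
S.~Kumabe and Y.~Yoshida. Lipschitz continuous algorithms for graph
problems. In \emph{FOCS}, 2023.

\bibitem[Levy et~al.(2017)]{LRR17}
A.~Levy, H.~Ramadas, and T.~Rothvoss. Deterministic discrepancy
minimization via the multiplicative weight update method.
In \emph{IPCO}, 2017.

\bibitem[Lovett and Meka(2015)]{LM15}
S.~Lovett and R.~Meka. Constructive discrepancy minimization by walking
on the edges. \emph{SIAM Journal on Computing}, 44(5):1573--1582, 2015.

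\bibitem[Naor and Teague(2001)]{NT01}
M.~Naor and V.~Teague. Anti-persistence: history independent data
structures. In \emph{STOC}, 2001.

\bibitem[Rothvoss(2017)]{Rot17}
T.~Rothvoss. Constructive discrepancy minimization for convex sets.
\emph{SIAM Journal on Computing}, 46(1):224--234, 2017.

\bibitem[Spencer(1985)]{Spe85}
J.~Spencer. Six standard deviations suffice. \emph{Transactions of the
American Mathematical Society}, 289(2):679--706, 1985.

\bibitem[Stein(1972)]{Ste72}
C.~Stein. A bound for the error in the normal approximation to the
distribution of a sum of dependent random variables. In \emph{Sixth
Berkeley Symposium on Mathematical Statistics and Probability},
volume~2, pages 583--602, 1972.

\bibitem[Talagrand(1995)]{Tal95}
M.~Talagrand. Concentration of measure and isoperimetric inequalities
in product spaces. \emph{Publications Math\'ematiques de l'IH\'ES},
81:73--205, 1995.

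\bibitem[Varma and Yoshida(2021)]{VY21}
N.~Varma and Y.~Yoshida. Average sensitivity of graph algorithms.
In \emph{SODA}, 2021.

\end{thebibliography}

\end{document}
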